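\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\bd}{\partial}

\title{Computing the Hyperbolicity of Planar Graphs:\\ A Subcubic Algorithm and a Superlinear Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gromov hyperbolicity is the largest amount by which four vertices of a graph violate the four-point condition of trees. Cohen, Coudert, Ducoffe and Lancin, and later Kisfaludi-Bak, Masa\v r\'ikov\'a, van Leeuwen, Walczak and W\k{e}grzycki, asked whether it can be computed in linear time on planar graphs. The best published bound for planar graphs is the one for arbitrary metrics, which would be $n^{3.5}$ even with optimal matrix multiplication.

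Our main result is an algorithm that computes the hyperbolicity of an $n$-vertex planar graph exactly in $\Ot(n^{5/2})$ time, without fast matrix multiplication.

We also give a conditional negative answer to the question. Detecting a triangle in a graph, and detecting a tetrahedron in a $3$-uniform hypergraph, both reduce to computing the hyperbolicity of an unweighted planar graph of almost the same size as the input. A near-linear algorithm for planar hyperbolicity would therefore solve both problems in almost linear time, and a combinatorial algorithm with exponent below $3/2$ would yield a truly subcubic combinatorial algorithm for Boolean matrix multiplication.
\end{abstract}

\section{Introduction}

Four vertices of a tree can be paired up in three ways, and the two longest pairings have equal length. Gromov's hyperbolicity~\cite{Gromov} records how far a graph departs from this rule. A connected graph $G$ with distance function $d$ is \emph{$\delta$-hyperbolic} if, for all vertices $x,y,z,w$, the two largest of
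\[ d(x,y)+d(z,w),\qquad d(x,z)+d(y,w),\qquad d(x,w)+d(y,z) \]
differ by at most $2\delta$. The least such $\delta$ is the \emph{hyperbolicity} $\delta(G)$.

Kisfaludi-Bak, Masa\v r\'ikov\'a, van Leeuwen, Walczak and W\k{e}grzycki~\cite{KMLWW} showed that this parameter has strong consequences in planar graphs. For fixed $\delta$ they obtained separators formed by one geodesic path or cycle, and near-linear time approximation schemes; see also MacManus and Miraftab~\cite{MM}. Their paper closes with the problem of computing the parameter itself. They point out that a subquadratic algorithm for planar graphs has not been ruled out, and they renew a question of Cohen, Coudert, Ducoffe and Lancin~\cite{CCDL}: is linear time possible?

Trying all quadruples takes $O(n^4)$ time. Fournier, Ismail and Vigneron~\cite{FIV} reduced the exponent to $(5+\omega)/2$, where $\omega$ is the exponent of matrix multiplication. This gave $O(n^{3.69})$ at the time, gives $n^{3.625+o(1)}$ with the recent bound $\omega\le 9/4$~\cite{Omega}, and cannot go below $n^{3.5}$. There are faster approximation algorithms~\cite{CCDDMV}, parameterized algorithms~\cite{FKMNNT} and practical methods~\cite{CNV}, and outerplanar graphs can be handled in linear time~\cite{CCDL}. The conditional quadratic lower bounds~\cite{BCH,FKMNNT} use non-planar graphs. For planar graphs we know of no published improvement on~\cite{FIV} and no published lower bound. This paper provides both.

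\subsection{Main Contribution: A Subcubic Algorithm}

Unless stated otherwise, graphs are connected, undirected and unweighted.

\begin{theorem}\label{thm:algo}
The hyperbolicity of an $n$-vertex planar graph can be computed in $\Ot(n^{5/2})$ time.
\end{theorem}

The algorithm is combinatorial, and it saves a factor of about $n$ over the best bound that the method of~\cite{FIV} could ever give. Its main subroutine is the construction of Voronoi diagrams in planar graphs. Cabello~\cite{Cabello} introduced this tool to compute the diameter, and we use the versions developed in~\cite{GKMSW,GMWW,BGMPW}. The diameter problem maximizes a single distance. Here two distances are maximized, four are minimized, and two sums must be balanced against each other. Our contribution is a dynamic program that meets all of these requirements at once.

\subsection{A Barrier to Linear Time}

A \emph{tetrahedron} in a $3$-uniform hypergraph is a set of four vertices all of whose triples are hyperedges.

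\begin{theorem}\label{thm:lower}
Suppose that the hyperbolicity of $n$-vertex planar graphs can be computed in $O(n^c)$ time, where $c\ge1$. Then
\begin{enumerate}
\item[(i)] a triangle in a $\nu$-vertex graph can be detected in $O(\nu^{2c})$ time, and
\item[(ii)] a tetrahedron in a $\nu$-vertex $3$-uniform hypergraph can be detected in $\nu^{3c+o(1)}$ time.
\end{enumerate}
Both reductions are deterministic and combinatorial, and each constructs a single planar graph.
\end{theorem}

Several standard hardness hypotheses were refuted in 2026~\cite{AV,ETH,Fischer}, so we state the theorem as a reduction. It has three concrete consequences.
\begin{itemize}
\item A combinatorial algorithm with $c<3/2$ would give truly subcubic combinatorial algorithms for triangle detection and, by~\cite{VW}, for Boolean matrix multiplication. The best known such algorithm saves a subpolynomial factor~\cite{CLW}.
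\item Any algorithm with $c<1.28$ would improve on the fastest tetrahedron detection that we know of, which takes $O(\nu^{3.8403})$ time~\cite{Rect}. The exponent $4$ was broken only recently~\cite{Fischer,ALPPW,CIMY}.
\item A near-linear algorithm would detect tetrahedra in $\nu^{3+o(1)}$ time, essentially the time needed to read the input. This is not known to follow even from $\omega=2$.
\end{itemize}

Conditional lower bounds for polynomial-time problems on planar graphs go back to Abboud and Dahlgaard~\cite{AD} for dynamic problems, and to Abboud, Cohen-Addad and Klein~\cite{ACK} for static ones. Our construction shares their use of grids. It needs no edge weights, which is what keeps its size linear in the input.

The two theorems leave a gap between the exponents $3/2$ and $5/2$. In particular, we do not decide whether subquadratic time is possible.

\subsection{Organization}

Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:prelim} fixes notation and states the results that we cite. Section~\ref{sec:decomp} builds the decomposition used by the algorithm. Theorem~\ref{thm:algo} is proved in Section~\ref{sec:algo} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:discussion} lists open problems.

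\section{Overview of Main Ideas and Techniques}\label{sec:overview}

Think of $x,z,y,w$, in this order, as the corners of a quadrilateral. We want the two diagonals $xy$ and $zw$ to be long compared with each of the two pairs of opposite sides.

\subsection{Main Ideas and Techniques for the Algorithm}

Sides and diagonals behave differently. We may guess where a side crosses a separator, because a wrong guess only makes the quadruple look worse. A wrong guess for a diagonal would make it look better. We therefore never cut a diagonal.

For each pair of regions $A,B$ in a recursive decomposition, we summarize all pairs $(x,y)\in A\times B$ in a table. The table is indexed by the four points where the sides leave the two regions. There are two objectives, one for each pair of opposite sides, so each entry is a Pareto front. Voronoi diagrams let us move one index from one boundary to another in time nearly proportional to the size of the table. All tables together have $\Ot(n^2)$ entries.

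The remaining difficulty is that a Pareto front may have $\Theta(n)$ points. We prevent this by first cutting $O(\sqrt n)$ edges so that every region has diameter $O(\sqrt n)$. The decomposition then becomes a forest with many roots, and one table for $(x,y)$ may have to be compared with many tables for $(z,w)$. We show that a restricted family of quadruples of regions, the \emph{frames}, covers every quadruple of vertices. If the indices are moved in the right order and the first move is shared, the comparisons also involve only $\Ot(n^2)$ entries.

\subsection{Main Ideas and Techniques of the Lower Bound}

We build a planar graph with $O(N^2)$ vertices in which the optimal quadruples form a three-dimensional family, while each corner ranges over an $N\times N$ grid. The eight coordinates of a quadruple are tied together by five linear equations. Two say that adjacent corners lie in the same row. Two say that the two competing routes for each diagonal have equal length. The last says that the two pairs of opposite sides have equal length.

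The input is written into the four grids as extra vertices of degree two, each of which improves a quadruple slightly. The hyperbolicity reaches a threshold exactly when four such vertices satisfy the five equations. The resulting additive problem can express both triangles and tetrahedra.

\section{Preliminaries}\label{sec:prelim}

We write $[N]=\{1,\dots,N\}$, and $\Ot(\cdot)$ hides factors polylogarithmic in $n$. For an ordered quadruple of \emph{corners} $(x,y,z,w)$, put
\[ S_1=d(x,y)+d(z,w),\qquad S_2=d(x,z)+d(y,w),\qquad S_3=d(x,w)+d(y,z), \]
and $\val(x,y,z,w)=S_1-\max(S_2,S_3)$. Then $2\delta(G)$ is the maximum of $\val$. The value is unchanged by exchanging $x$ with $y$, exchanging $z$ with $w$, or exchanging $(x,y)$ with $(z,w)$. We call these the \emph{symmetries}. If two corners coincide, the value is at most $0$.

We use four known results. The first is the planar separator theorem, with every separator vertex replaced by its incident edges.

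\begin{theorem}[Lipton and Tarjan~\cite{LT}]\label{thm:LT}
In a planar graph with $m\ge2$ vertices and maximum degree at most $3$, one can find in linear time $O(\sqrt m)$ edges whose removal leaves components with at most $2m/3$ vertices each.
\end{theorem}

\begin{theorem}[Klein, Plotkin and Rao~\cite{KPR}]\label{thm:KPR}
Given an $n$-vertex planar graph $G$ and an integer $\rho\ge1$, one can find in linear time $O(n/\rho)$ edges such that, after their removal, any two vertices of the same component are at distance $O(\rho)$ in $G$.
\end{theorem}

The next statement combines the construction of Voronoi diagrams in~\cite[Theorem~1]{BGMPW} with the point location structure of~\cite[Theorem~1]{GMWW}. As in those papers, ties are broken by an infinitesimal perturbation of the lengths.

\begin{theorem}[\cite{BGMPW,GMWW}]\label{thm:vor}
Let $X$ be a plane graph with $O(n)$ vertices and nonnegative edge lengths, and let $S$ be the vertex set of a face. After $\Ot(n|S|)$ preprocessing time, the following is possible. Given weights $\mu\colon S\to\mathbb{R}_{\ge0}$, build in $\Ot(|S|)$ time a structure that returns $\min_{s\in S}(\mu(s)+d_X(s,v))$ for any vertex $v$ in $\Ot(1)$ time.
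\end{theorem}

\begin{theorem}[Behrend~\cite{Behrend}]\label{thm:behrend}
For every $\ell$, one can construct in $\ell^{1+o(1)}$ time a set $\Sigma\subseteq[\ell]$ of size $\ell^{1-o(1)}$ that contains no nontrivial three-term arithmetic progression.
\end{theorem}

\section{Decomposing a Planar Graph}\label{sec:decomp}

Let $G$ be the input graph, with $n\ge2$ vertices and a plane embedding. Replace each vertex by a path of edges of length $0$, with one path vertex for each incident edge, in cyclic order. The original edges keep length $1$. The resulting graph $H$ is planar, has $O(n)$ vertices and maximum degree at most $3$, and has the same hyperbolicity as $G$.

\subsection{Regions}

Our regions must be connected, so we need the following form of the separator theorem.

\begin{lemma}\label{lem:bisect}
A connected planar graph with $m\ge2$ vertices and maximum degree at most $3$ can be partitioned in $O(m\log m)$ time into two connected parts, each with at least $m/4$ vertices, with $O(\sqrt m)$ edges between them.
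\end{lemma}

\begin{proof}
If $m\le4$, split off a leaf of a spanning tree. Otherwise we maintain a partition into connected sets: a \emph{core}, and \emph{branches} that are adjacent to the core and have fewer than $m/4$ vertices each. Initially the core is the whole graph. The core always has at least two vertices, since otherwise there would be at most three branches and $m<1+3m/4$.

In each round, split the core into components by Theorem~\ref{thm:LT}. Take a spanning tree of the adjacency graph of these components, and attach each branch as a leaf to a component adjacent to it. If some edge of this tree has at least $m/4$ graph vertices on each side, return the two sides.

Otherwise, direct every tree edge towards its heavier side and take a sink. The sink is not a branch. Make it the new core, and let the subtrees hanging from it be the new branches. Each of them has fewer than $m/4$ vertices.

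The core shrinks by a factor of $2/3$ in each round. Hence there are $O(\log m)$ rounds, and $O(\sqrt m)$ edges are removed in total. Every edge between the two returned parts is one of them.
\end{proof}

Apply Theorem~\ref{thm:KPR} to $G$ with $\rho=\lceil\sqrt n\rceil$, and call the corresponding vertex sets of $H$ the \emph{roots}. If there is only one, split it by Lemma~\ref{lem:bisect} and use the two parts as roots instead. Then split recursively by Lemma~\ref{lem:bisect} until all parts are single vertices. The sets that arise are the \emph{regions}. They form a forest of binary trees of depth $O(\log n)$, and any two regions are nested or disjoint. Every region is connected, and the distance in $H$ between any two of its vertices is at most some integer $D=O(\sqrt n)$.

Let $H^+$ be obtained by subdividing every edge of $H$ with a new vertex, its \emph{portal}. One half of the edge inherits its length and the other half has length $0$. From now until the end of Section~\ref{sec:algo}, $d$ denotes distance in $H^+$, and corners are vertices of $H$. For a region $A$, let $\bd A$ be the set of portals of edges with exactly one end in $A$, and put $k_A=|\bd A|\ge1$. Let $\Nn(A)$ consist of all roots, all ancestors of $A$ (including $A$), and the siblings of those ancestors. Two siblings have the same set $\Nn(\cdot)$.

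\begin{lemma}\label{lem:sums}
We have $\sum_A k_A^2=\Ot(n)$, where the sum is over all regions. For every region $A$ we have $\sum_{X\in\Nn(A)}k_X=\Ot(\sqrt n)$.
\end{lemma}

\begin{proof}
Let $F_0$ be the set of portals between different roots, and let $F_U$ be the set of portals between the two children of a region $U$. Call these sets \emph{cuts}. We have $|F_0|=O(\sqrt n)$ and $|F_U|=O(\sqrt{|U|})$. The set $\bd A$ is covered by $F_0$ and the cuts of the $O(\log n)$ proper ancestors of $A$. The sizes of these ancestors decrease geometrically, so $k_A=O(\sqrt n)$. The roots contribute $2|F_0|$ to the second sum, and $\Nn(A)$ has $O(\log n)$ other members. This proves the second claim.

By the Cauchy--Schwarz inequality, $k_A^2\le O(\log n)\sum_F|F\cap\bd A|^2$, where $F$ ranges over the cuts. A portal lies in $\bd A$ for at most two regions of each depth, so $\sum_A|F\cap\bd A|^2=O(|F|^2\log n)$. Finally, $\sum_F|F|^2=O(n\log n)$.
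\end{proof}

\subsection{Frames}

\begin{definition}
A \emph{frame} is a quadruple $(A,B,C,E)$ of regions such that $A\cup B$ is disjoint from $C\cup E$ and one of the following holds.
\begin{enumerate}
\item[(F1)] All four regions are roots.
\item[(F2)] Some $X\in\{A,B\}$ is the sibling of $C$ or of $E$, and all four regions belong to $\Nn(X)$.
\item[(F3)] The regions $C$ and $E$ are the siblings of $A$ and $B$, in some order.
\end{enumerate}
We allow $A=B$ and $C=E$. A frame is \emph{ordered} if $k_B\le k_A$, $k_C\le k_E$ and $k_Ck_E\le k_Ak_B$.
\end{definition}

The symmetries map frames to frames, and every frame can be mapped to an ordered one. In an ordered frame $k_C^2\le k_Ck_E\le k_Ak_B\le k_A^2$, so $k_C\le k_A$.

\begin{lemma}\label{lem:cover}
For any four distinct vertices $x,y,z,w$ of $H$, there is a frame with $x\in A$, $y\in B$, $z\in C$ and $w\in E$.
\end{lemma}

\begin{proof}
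Let $A$ be the largest region that contains $x$ and neither $z$ nor $w$, and define $B$ likewise for $y$. Let $C$ be the largest region that contains $z$ and neither $x$ nor $y$, and define $E$ likewise for $w$. Neither of $A$ and $C$ contains the other, so they are disjoint. The same holds for the other three required pairs.

Write $X'$ for the sibling of a non-root $X$. If $A$ is not a root, then by maximality its parent contains $z$ or $w$, say $z$. The region $C$ contains $z$ but not $x$, so $C\subseteq A'$. By symmetry we obtain:
\begin{quote}
$(*)$ If $A$ or $B$ is not a root, its sibling contains $C$ or $E$. If $C$ or $E$ is not a root, its sibling contains $A$ or $B$.
\end{quote}

Suppose that (F1) fails. Among the non-roots in the quadruple, take one with the smallest parent. By symmetry it is $A$, and $C\subseteq A'$. Then $C=A'$, since otherwise $C$ would have a smaller parent. If $B,E\in\Nn(A)$, then (F2) holds.

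Otherwise we may assume, by symmetry, that $B\notin\Nn(A)=\Nn(C)$. Then $B$ is not a root, and $B'$ contains neither $A$ nor $C$. By $(*)$ we have $E\subseteq B'$. If $E\ne B'$, then $E'\subseteq B'$, so $E'$ contains neither $A$ nor $B$, contrary to $(*)$. Thus $E=B'$ and (F3) holds.
\end{proof}

Call $(A,B,C)$ a \emph{prefix} if $(A,B,C,E)$ is an ordered frame for some $E$.

\begin{lemma}\label{lem:count}
The ordered frames can be listed in $\Ot(n^2)$ time, and
\[ \sum_{\text{frames}}k_Ak_Bk_Ck_E=\Ot(n^2),\qquad \sum_{\text{prefixes}}k_Ak_B^2k_C=\Ot(n^2). \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sums}, the sum of $k_Xk_{X'}$ over all pairs of siblings is $\Ot(n)$. Hence frames of types (F1), (F2) and (F3) contribute $\Ot(\sqrt n)^4$, $\Ot(n)\cdot\Ot(\sqrt n)^2$ and $\Ot(n)^2$ to the first sum. This estimate does not use disjointness, and every term is at least $1$. So we can afford to list all quadruples satisfying (F1), (F2) or (F3) and keep the ordered frames.

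Consider a prefix that comes from a frame of type (F3). The pair $(A,B)$ leaves at most two choices for $C$, and $k_Ak_B^2k_C\le k_A^2k_B^2$. These prefixes contribute $\Ot(n^2)$.

For the other two types, we can write $\{A,B\}=\{X,Y\}$ with $Y,C\in\Nn(X)$. Since $k_B\le k_A$, we have $k_Ak_B^2k_C\le k_X^2k_Yk_C$ whichever of the two regions is $X$. These prefixes contribute $\sum_Xk_X^2\cdot\Ot(\sqrt n)^2=\Ot(n^2)$.
\end{proof}

\section{The Algorithm}\label{sec:algo}

\subsection{Leaving a Region}

For a region $A$, let $A^+$ consist of $A$ and the portals of edges with both ends in $A$. Let $d_A$ be the distance in $H^+-A^+$, which may be infinite. Splitting a shortest path just after its last vertex in $A^+$ gives
\begin{equation}\label{eq:exit}
d(x,c)=\min_{a\in\bd A}\bigl(d(x,a)+d_A(a,c)\bigr)\qquad\text{for all }x\in A,\ c\notin A^+.
\end{equation}
The portals of the parent of $A$, and those of any region disjoint from $A$, lie outside $A^+$.

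\begin{lemma}\label{lem:exit}
After $\Ot(n^2)$ preprocessing time, the following holds for every region $A$. Given integers $\varphi(a)$ of absolute value $O(n)$ for $a\in\bd A$, and a set $Y$ of portals outside $A^+$, we can compute $\max_{a\in\bd A}(\varphi(a)-d_A(a,c))$ for all $c\in Y$ in total time $\Ot(k_A+|Y|)$.
\end{lemma}

\begin{proof}
If $k_A\le2$, store the distances. Otherwise fix $\Lambda=O(n)$ larger than any difference of two values of $\varphi$. Contract the connected set $A^+$ to a single vertex, whose neighbours are then the portals $a\in\bd A$. Subdivide the edge to each $a$ with a new vertex $a'$, and give $a'a$ length $\Lambda$. Join cyclically consecutive new vertices by edges of length $2\Lambda$, and delete the contracted vertex. The new vertices now form a face, and we apply Theorem~\ref{thm:vor} to it.

Use the weights $\mu(a')=\max\varphi-\varphi(a)<\Lambda$. Distinct new vertices are at distance at least $2\Lambda$, so an optimal path visits only one of them. The structure therefore returns $\Lambda+\max\varphi+\min_a(d_A(a,c)-\varphi(a))$, from which we read off the answer. The total preprocessing time is $\sum_A\Ot(nk_A)=\Ot(n^2)$ by Lemma~\ref{lem:sums}.
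\end{proof}

\subsection{Staircases and Tables}

Let $A,B$ be regions, not necessarily disjoint, and let $p_1,p_2,p_3,p_4$ be portals. To each pair $(x,y)\in A\times B$ assign the point $(f,g)\in\Z^2$ with
\[ f=d(x,y)-d(x,p_1)-d(y,p_3),\qquad g=d(x,y)-d(x,p_2)-d(y,p_4). \]
The \emph{staircase} $\St_{A,B}(p_1,p_2,p_3,p_4)$ is the sorted list of those points that are maximal in the coordinatewise order. Both regions have diameter at most $D$, so each of $f$ and $g$ varies by at most $4D$. Hence a staircase has $O(D)$ points.

A \emph{table} for $(A,B)$ stores the staircases for all quadruples in a product $Y_1\times Y_2\times Y_3\times Y_4$ of sets of portals. Its \emph{size} is the number of quadruples. The \emph{basic table} is the one on $\bd A\times\bd A\times\bd B\times\bd B$.

\begin{lemma}[Moving an index]\label{lem:move}
Suppose that a table for $(A,B)$ has $Y_i=\bd A$, where $i\in\{1,2\}$, and let $Y$ be a set of portals outside $A^+$. The table with $Y_i$ replaced by $Y$ can be computed in time $\Ot(D)$ times the sum of the sizes of the two tables. The same holds for $B$ and $i\in\{3,4\}$.
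\end{lemma}

\begin{proof}
The four cases are symmetric, so let $i=1$. Fix $p_2,p_3,p_4$. The value $g$ of a pair $(x,y)$ does not depend on $p_1$. Let $g^*$ be its maximum. For an integer $\gamma\in[g^*-4D,g^*]$ and a portal $p$, let $\varphi_\gamma(p)$ be the largest value of $f$, taken with $p_1=p$, among the pairs with $g\ge\gamma$. The staircase at $p$ consists of the maximal points among the $(\varphi_\gamma(p),\gamma)$. We can thus pass between the staircase and these $4D+1$ values in $O(D)$ time.

The set of pairs with $g\ge\gamma$ is the same for all $p$. Hence \eqref{eq:exit} gives
\[ \varphi_\gamma(c)=\max_{a\in\bd A}\bigl(\varphi_\gamma(a)-d_A(a,c)\bigr)\qquad\text{for all }c\in Y. \]
Apply Lemma~\ref{lem:exit} once for each $\gamma$. This takes $\Ot(D(k_A+|Y|))$ time for each choice of $p_2,p_3,p_4$.
\end{proof}

\begin{lemma}\label{lem:basic}
The basic tables of all pairs of regions can be computed in $\Ot(n^2D)$ time.
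\end{lemma}

\begin{proof}
Compute all distances in $H^+$ in $\Ot(n^2)$ time. This gives the basic tables of pairs of single vertices. Process the other pairs in order of increasing $|A|+|B|$.

Suppose that $A$ has children $A_1,A_2$; the case that only $B$ has children is symmetric. In the basic table of $(A_j,B)$, move the first and then the second index from $\bd A_j$ to $\bd A$. Merge the two resulting tables entry by entry, keeping the maximal points. Every table involved has size at most $(k_{A_j}^2+k_A^2)k_B^2$. The total time is therefore $\Ot(D)\cdot(\sum_Ak_A^2)^2=\Ot(n^2D)$.
\end{proof}

\begin{lemma}\label{lem:combine}
For a frame $(A,B,C,E)$, the maximum of $\val$ over $A\times B\times C\times E$ equals the maximum of $\min(f+f',g+g')$ over all $c,c'\in\bd C$ and $e,e'\in\bd E$, and all
\[ (f,g)\in\St_{A,B}(c,e',e,c'),\qquad (f',g')\in\St_{C,E}(c,c',e,e'). \]
\end{lemma}

\begin{proof}
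For the points assigned to $(x,y)\in A\times B$ and $(z,w)\in C\times E$, we have
\begin{align*}
f+f'&=S_1-\bigl(d(x,c)+d(c,z)\bigr)-\bigl(d(y,e)+d(e,w)\bigr)\le S_1-S_2,\\
g+g'&=S_1-\bigl(d(x,e')+d(e',w)\bigr)-\bigl(d(y,c')+d(c',z)\bigr)\le S_1-S_3.
\end{align*}
Since $x,y\notin C\cup E$, shortest paths from $x$ and $y$ to $z$ meet $\bd C$, and shortest paths from $x$ and $y$ to $w$ meet $\bd E$. Choosing the four portals on these paths makes both inequalities tight. Discarding non-maximal points does not change the maximum.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:algo}}

Compute the regions, the structures of Lemma~\ref{lem:exit}, all basic tables, and the list of ordered frames. Then move the four indices of the tables for $(A,B)$ as follows.
\begin{enumerate}
\item For each pair $(A,B)$ that begins a prefix, move the first index of its basic table to the union of the sets $\bd C$ over all prefixes $(A,B,C)$. This is a single application of Lemma~\ref{lem:move}. It yields a table of size $k_Ak_B^2k_C$ for each prefix.
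\item For each prefix, move the fourth index to $\bd C$. The new size is $k_Ak_Bk_C^2$.
\item For each ordered frame, move the second index to $\bd E$, which gives size $k_Bk_C^2k_E$. Then move the third index to $\bd E$, which gives size $k_C^2k_E^2$.
\item For each ordered frame, evaluate the maximum in Lemma~\ref{lem:combine}, using the table from Step~3 and the basic table of $(C,E)$.
\end{enumerate}
Let $\Delta$ be the largest value found, or $0$ if that is larger. Return $\Delta/2$.

Every value found is the value of some quadruple. If $\delta(G)>0$, an optimal quadruple has distinct corners. By Lemma~\ref{lem:cover} it lies in a frame, and after a symmetry it lies in an ordered frame. So the output is correct by Lemma~\ref{lem:combine}.

It remains to bound the time. In Step~4, a pair of staircases is handled in $\Ot(D)$ time. Indeed, for fixed $(f,g)$, one of $f+f'$ and $g+g'$ increases along the second staircase and the other decreases, so binary search finds the best $(f',g')$.

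Thus every step takes $\Ot(D)$ time per table entry that it reads or writes. The tables read in Step~1 have total size at most $\sum_{A,B}k_A^2k_B^2=\Ot(n^2)$. Those written in Step~1 and read in Step~2 have total size $\Ot(n^2)$, by the second sum in Lemma~\ref{lem:count}. In an ordered frame, each of the three remaining sizes
\[ k_Ak_Bk_C^2,\qquad k_Bk_C^2k_E,\qquad k_C^2k_E^2 \]
is at most $k_Ak_Bk_Ck_E$. This follows from $k_C\le k_E$, from $k_C\le k_A$, and from $k_Ck_E\le k_Ak_B$, respectively. By the first sum in Lemma~\ref{lem:count}, these tables also contribute $\Ot(n^2)$ entries. The running time is $\Ot(n^2D)=\Ot(n^{5/2})$. \qed

\begin{remark}
For edge lengths in $[W]$ with $W\le n^{O(1)}$, apply Theorem~\ref{thm:KPR} to the underlying unweighted graph and scale $\Lambda$ by $W$. Then $D=O(W\sqrt n)$, and the running time is $\Ot(Wn^{5/2})$.
\end{remark}

\section{Lower Bound}\label{sec:lower}

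We first show that planar hyperbolicity can test a system of linear equations, and then encode triangles and tetrahedra in that system.

\begin{proposition}\label{prop:graph}
Given an integer $L\ge1$ and sets $P_x,P_y,P_z,P_w\subseteq[L]\times\{-L,\dots,L\}$, one can construct in $O(L^2)$ time a planar graph $G$ with $O(L^2)$ vertices and the following property. We have $\delta(G)\ge600L+1$ if and only if there are
\[ (u,\xi_x)\in P_x,\qquad (u,\xi_z)\in P_z,\qquad (v,\xi_y)\in P_y,\qquad (v,\xi_w)\in P_w \]
such that
\begin{equation}\label{eq:system}
\xi_x-\xi_y=\xi_z-\xi_w=\frac{v-u}{2},\qquad \xi_x+\xi_y+\xi_z+\xi_w=u+v.
\end{equation}
\end{proposition}

\subsection{The Construction}

Put $M=100L$, so that the threshold for $\val$ is $12M+2$.

\paragraph{The base.}
The graph $G_0$ is an induced subgraph of the cylindrical grid $\Z_{20M}\times\Z$. Its vertices $(s,j)$ form three parts:
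\begin{itemize}
\item the \emph{equator}, where $j=0$;
\item the \emph{upper box}, where $-4M\le s\le4M$ and $1\le j\le M$;
\item the \emph{lower box}, where $6M\le s\le14M$ and $-M\le j\le-1$.
\end{itemize}
Each box is narrower than half the equator. Hence the distance $d_0$ in $G_0$ is the cyclic distance between the first coordinates plus the absolute difference of the second coordinates. We call these its \emph{horizontal} and \emph{vertical} parts. The \emph{axis} of the upper box is $s=0$, and that of the lower box is $s=10M$.

\paragraph{Collars and hubs.}
The \emph{upper rim} is the cycle that goes up one side of the upper box, along its top row, down its other side, and back around along the equator. It bounds a face of $G_0$. In this face attach the \emph{upper collar}, the grid $\text{rim}\times\{0,\dots,L\}$, identifying $\text{rim}\times\{0\}$ with the rim. The cycle $\text{rim}\times\{u\}$ is \emph{lane} $u$. Contract the path $\{(10M,0)\}\times\{0,\dots,L\}$ to a single vertex $o_+$, which then lies on every lane.

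The automorphism $(s,j)\mapsto(s+10M,-j)$ exchanges the two boxes. Its images of the objects above are the lower rim, the lower collar, and a vertex $o_-$ at $(0,0)$. We call $o_+$ and $o_-$ the \emph{hubs}. The hub of each collar lies on the axis of the \emph{opposite} box.

Every vertex $p$ has a \emph{foot} $\pi(p)$ in $G_0$, obtained by forgetting the lane. If $p$ is not a hub, its \emph{level} $u_p$ is its lane, or $0$ if it is in no collar. Its \emph{signed level} is $u_p$ in the upper collar and $-u_p$ otherwise.

Suppose that the foot $(s,j)$ of $p$ lies in a box. Put $h_p=|j|$, let $\sigma_p\in[-4M,4M]$ be $s$ minus the axis of that box, and put $a_p=|\sigma_p|$. In the upper box, $p$ has \emph{role} $x$ if $\sigma_p<0$ and role $z$ if $\sigma_p>0$. In the lower box, it has role $y$ if $\sigma_p<0$ and role $w$ if $\sigma_p>0$. Going around the equator, one meets role $x$, the hub $o_-$, role $z$, role $y$, the hub $o_+$, and role $w$, in this order.

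\paragraph{Markers.}
For each role $r$ and each $(u,\xi)\in P_r$, take the vertex $p$ of role $r$ with $h_p=M$, $u_p=u$ and $a_p=3M+\xi$. Add a \emph{marker}, a new vertex adjacent to exactly two neighbours of $p$: the one in lane $u-1$, and the one in lane $u$ that is closer to the axis. The marker inherits the foot, level and role of $p$. Different markers are drawn in different square faces, so the resulting graph $G$ is planar. It has $O(L^2)$ vertices. Put $m_q=1$ if $q$ is a marker and $m_q=0$ otherwise.

\medskip
Two facts are immediate from the construction.
\begin{enumerate}
\item[(D1)] Along an edge, the foot moves by at most one step. Every vertex other than a hub is joined to its foot by a path whose length is its level. Hence $d_0(\pi p,\pi q)\le d(p,q)\le d_0(\pi p,\pi q)+2L$.
\item[(D2)] An edge not incident to a hub either moves the foot by one step or changes the signed level by one, but not both. Hence a $p$--$q$ path that avoids the hubs has length at least $d_0(\pi p,\pi q)$ plus the absolute difference of the signed levels.
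\end{enumerate}

\subsection{Proof of Proposition~\ref{prop:graph}}

Call a quadruple $(x,y,z,w)$ \emph{placed} if every corner $p$ has the role that its name indicates and satisfies $a_p\ge M$ and $h_p\ge M/2$.

\begin{lemma}\label{lem:placed}
Every quadruple of value at least $12M$ is placed, up to symmetry.
\end{lemma}

\begin{proof}
By (D1), the four feet have value at least $12M-4L$ in $G_0$. So the quantity $\Phi=2S_1-S_2-S_3$, computed for the feet, is at least $24M-8L$. It is the sum of a horizontal and a vertical part.

In any pseudometric, the triangle inequality gives $S_2+S_3\ge2\max(d(x,y),d(z,w))$, and hence $\Phi\le2\min(d(x,y),d(z,w))$. The horizontal part of $\Phi$ is therefore at most $20M$, and the vertical part is at most $4M$. Both are within $8L$ of these bounds. It follows that each diagonal has horizontal length at least $10M-4L$ and vertical length at least $2M-4L$.

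Each diagonal thus has one foot in each box, and $h_p\ge M-4L$ for every corner $p$. Name the corners so that $x$ and $z$ are the upper ones. The horizontal distance between an upper corner $p$ and a lower corner $q$ is $10M-|\sigma_p-\sigma_q|$. Hence $|\sigma_x-\sigma_y|\le4L$ and $|\sigma_z-\sigma_w|\le4L$.

The vertical parts of $S_1$ and $S_3$ are equal. So, for the feet,
\begin{align*}
12M-4L\le S_1-S_3&=|\sigma_x-\sigma_w|+|\sigma_z-\sigma_y|-|\sigma_x-\sigma_y|-|\sigma_z-\sigma_w|\\
&\le2\min\bigl(|\sigma_x-\sigma_z|,\ |\sigma_y-\sigma_w|\bigr).
\end{align*}
All four numbers $\sigma_p$ lie in $[-4M,4M]$. Therefore $\sigma_x$ and $\sigma_z$ have opposite signs, as do $\sigma_y$ and $\sigma_w$, and $a_p\ge2M-2L$ for every corner. Since $|\sigma_x-\sigma_y|\le4L$, the numbers $\sigma_x$ and $\sigma_y$ have the same sign. If it is positive, exchange $(x,y)$ with $(z,w)$.
\end{proof}

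\begin{lemma}[Sides]\label{lem:sides}
In a placed quadruple,
\begin{align*}
d(p,q)&\ge a_p+a_q+|u_p-u_q| &&\text{for } pq\in\{xz,\,yw\},\\
d(p,q)&\ge10M-a_p-a_q+h_p+h_q+u_p+u_q &&\text{for } pq\in\{xw,\,yz\}.
\end{align*}
\end{lemma}

\begin{proof}
For paths that avoid the hubs, both bounds follow from (D2). Consider a path through a hub, and follow its feet. In the first case they descend to the equator and return, so the length is at least $a_p+a_q+h_p+h_q\ge a_p+a_q+M$. In the second case, visiting either hub adds at least $2\min(a_p,a_q)\ge2M$ to the horizontal distance $10M-a_p-a_q$. Since all levels are at most $L$, the bounds hold in both cases.
\end{proof}

\begin{lemma}[Diagonals]\label{lem:diag}
In a placed quadruple, let $p$ and $q$ be the ends of a diagonal, in either order. Then
\[ d(p,q)\le R(p,q):=10M+h_p+h_q+a_p-a_q+u_p+m_q. \]
\end{lemma}

\begin{proof}
Walk from $p$ to its foot, then vertically to the equator, and then to the hub on the axis of its box. This takes $u_p+h_p+a_p$ steps. That hub lies on every lane of the collar around the box of $q$, and its distance in $G_0$ to $\pi(q)$ is $10M-a_q+h_q$.

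If $u_q=0$, continue in $G_0$. Otherwise $\pi(q)$ is on the rim, and the shorter arc of the rim from the hub to $\pi(q)$ has length $10M-a_q+h_q$. If $q$ is not a marker, follow this arc in lane $u_q$. If $q$ is a marker, follow it in lane $u_q-1$ and take one more step.
\end{proof}

\paragraph{A large value gives a solution.}
Suppose that $\val(x,y,z,w)\ge12M+2$. By Lemma~\ref{lem:placed} we may assume that the quadruple is placed. Add the four bounds of Lemma~\ref{lem:diag}, and separately the four bounds of Lemma~\ref{lem:sides}. With sums taken over the corners,
\begin{align*}
2S_1&\le40M+2\textstyle\sum h_p+\sum u_p+\sum m_p,\\
S_2+S_3&\ge20M+\textstyle\sum h_p+\sum u_p+|u_x-u_z|+|u_y-u_w|.
\end{align*}
Consequently
\[ 24M+4\le2S_1-S_2-S_3\le20M+\textstyle\sum h_p+\sum m_p-|u_x-u_z|-|u_y-u_w|\le24M+4. \]
Every inequality used is therefore tight. All four corners are markers, $u_x=u_z=:u$, $u_y=u_w=:v$, and $S_2=S_3$.

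Write $a_p=3M+\xi_p$. The equalities $R(x,y)=R(y,x)$ and $R(z,w)=R(w,z)$ give the first two equations of~\eqref{eq:system}. Since Lemma~\ref{lem:sides} is tight,
\begin{equation}\label{eq:sides}
S_2=12M+\textstyle\sum\xi_p,\qquad S_3=12M-\sum\xi_p+2u+2v.
\end{equation}
So $S_2=S_3$ gives the last equation of~\eqref{eq:system}.

\paragraph{A solution gives a large value.}
Let $x,y,z,w$ be the markers of a solution of~\eqref{eq:system}. They form a placed quadruple. The bounds of Lemma~\ref{lem:sides} are attained, along the common lane for $xz$ and $yw$, and through the feet for $xw$ and $yz$. So \eqref{eq:sides} holds, and $S_2=S_3=12M+u+v$.

By \eqref{eq:system}, we have $R(x,y)=R(y,x)=R^*$, where $R^*=12M+(u+v)/2+1$. We claim that every $x$--$y$ path has length at least $R^*$.
\begin{itemize}
\item If it avoids the hubs, then by (D2) its length is at least
\[ 12M-|\xi_x-\xi_y|+u+v=12M+\frac{u+v}{2}+\min(u,v)\ge R^*. \]
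\item Suppose that it visits $o_-$ but not $o_+$. All neighbours of $o_-$ have signed level at most $0$, and the edge entering $o_-$ moves the foot. By (D2), the part from $x$ to $o_-$ has length at least $a_x+M+u$. The feet of both neighbours of the marker $y$ are at distance at least $11M-a_y$ from $(0,0)$, so the rest has length at least $11M-a_y+1$. The total is at least $R(x,y)$.
\item If it visits $o_+$ but not $o_-$, the symmetric argument gives at least $R(y,x)$.
\item If it visits both hubs, its length is at least $3M+10M+3M>R^*$, because each marker is at distance at least $3M$ from each hub.
\end{itemize}
The same argument gives $d(z,w)\ge R^*$. Hence $\val(x,y,z,w)\ge2R^*-(12M+u+v)=12M+2$. This proves Proposition~\ref{prop:graph}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

A \emph{translate} of a tuple of integers is obtained by adding the same integer to all its entries. We use the following intermediate problem.

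\begin{definition}
An instance of \textsc{Translated Tetrahedron} consists of an integer $N$ and, for each role $r\in\{x,y,z,w\}$, a set $\Ee_r\subseteq[N]^3$ of triples indexed by the other three roles. A \emph{solution} is a tuple $t=(t_x,t_y,t_z,t_w)\in\Z^4$ such that, for every $r$, deleting $t_r$ from $t$ leaves a translate of a member of $\Ee_r$.
\end{definition}

\begin{lemma}\label{lem:translate}
Deciding whether an instance has a solution reduces, in time $O(N^2+\sum_r|\Ee_r|)$, to computing the hyperbolicity of a planar graph with $O(N^2)$ vertices.
\end{lemma}

\begin{proof}
Add $N$ to every entry indexed by $x$ or $w$. This does not change the answer. Define
\begin{align*}
\psi_x(t)&=\bigl(2(t_w-t_y),\ t_y+t_w-2t_z\bigr), & \psi_y(t)&=\bigl(2(t_x-t_z),\ 2t_w-t_x-t_z\bigr),\\
\psi_z(t)&=\bigl(2(t_w-t_y),\ 2t_x-t_y-t_w\bigr), & \psi_w(t)&=\bigl(2(t_x-t_z),\ t_x+t_z-2t_y\bigr).
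\end{align*}
The map $\psi_r$ does not involve $t_r$, and two triples have the same image under it exactly when they are translates. Put $L=4N$ and $P_r=\psi_r(\Ee_r)$. These sets lie in $[L]\times\{-L,\dots,L\}$, so Proposition~\ref{prop:graph} applies.

For every $t$, the four pairs $\psi_r(t)$ have the form required in Proposition~\ref{prop:graph} and satisfy~\eqref{eq:system}, with $u=2(t_w-t_y)$ and $v=2(t_x-t_z)$. So a solution of the instance gives a solution of~\eqref{eq:system}.

Conversely, take a solution of~\eqref{eq:system}. Choose $(t_y,t_z,t_w)\in\Ee_x$ with image $(u,\xi_x)$, and put $t_x=t_z+v/2$. This is an integer because all first coordinates in $P_y$ are even. The tuple $t$ yields the same $u$, $v$ and $\xi_x$, and \eqref{eq:system} determines $\xi_y,\xi_z,\xi_w$ from these three numbers. Hence $\psi_r(t)\in P_r$ for every $r$, and $t$ is a solution.
\end{proof}

\paragraph{Triangles.}
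Let a graph on the vertex set $[\nu]$ be given, and put $N=\nu$. For $r\ne w$, let $\Ee_r$ consist of the triples whose $w$-entry is $1$ and whose other two entries are adjacent vertices. Let $\Ee_w$ consist of the $O(N^2)$ triples that have some entry equal to $1$; every triple in $[N]^3$ is a translate of one of these. Any solution can be translated so that $t_w=1$, and a tuple with $t_w=1$ is a solution exactly when $t_x,t_y,t_z$ form a triangle. Lemma~\ref{lem:translate} now gives part (i).

\paragraph{Tetrahedra.}
The correspondence between simplices and translation-invariant patterns is classical~\cite{Solymosi}, and Behrend sets are a standard way of excluding false solutions in reductions; see for example~\cite{ALW}. We need an encoding with $N=\nu^{3/2+o(1)}$.

Number the roles $1,2,3,4$. By Theorem~\ref{thm:behrend}, there are $\ell=\nu^{1/2+o(1)}$ and a progression-free set $\Sigma\subseteq[\ell]$ with $\ell|\Sigma|\ge\nu$. Assign to the vertices of the hypergraph distinct pairs $(a,b)$ with $b\in[\ell]$ and $a-b\in\Sigma$. In roles $1,2,3,4$, represent the vertex $(a,b)$ by the vectors
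\[ (0,a,b),\qquad (a,0,b),\qquad (a,b,0),\qquad (a,b,-a-b), \]
respectively. Encode a vector $p=(p^{(1)},p^{(2)},p^{(3)})$ by the integer $\iota(p)=p^{(1)}+Kp^{(2)}+K^2p^{(3)}+K_0$. Here $K=13\ell$, and $K_0$ is chosen so that all codes lie in $[N]$ for some $N=O(\ell^3)$. All coordinates have absolute value at most $3\ell$. Therefore an equation $\iota(p)-\iota(p')=\iota(q)-\iota(q')$ between codes implies $p-p'=q-q'$.

For each role $i$, each hyperedge, and each assignment of its three vertices to the other three roles, put the triple of their codes into $\Ee_i$. A tetrahedron clearly gives a solution.

Conversely, let $t$ be a solution. For each $i$ there is a hyperedge, represented by vectors $p^i_j$ for $j\ne i$, such that $\iota(p^i_j)-t_j$ does not depend on $j$. Hence, whenever $\{i,i',j,j'\}=\{1,2,3,4\}$,
\begin{equation}\label{eq:diff}
p^i_j-p^{i'}_j=p^i_{j'}-p^{i'}_{j'}.
\end{equation}
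For $i\le3$, let $\lambda_i$ be this common difference when $i'=4$. It is a difference of two vectors of role $j$ for both $j\in\{1,2,3\}\setminus\{i\}$, so its $j$th coordinate vanishes for both. Thus $\lambda_i=g_ie_i$ for some integer $g_i$, where $e_i$ is the $i$th unit vector.

For $\{i,i',j\}=\{1,2,3\}$, equation \eqref{eq:diff} gives
\[ p^i_4-p^{i'}_4=p^i_j-p^{i'}_j=\lambda_i-\lambda_{i'}. \]
The left-hand side has coordinate sum $0$, so $g_1=g_2=g_3=:g$. The vectors $p^4_3$, $p^1_3=p^4_3+ge_1$ and $p^2_3=p^4_3+ge_2$ all represent vertices in role $3$. Their values of $a-b$ have the form $\sigma$, $\sigma+g$, $\sigma-g$, and all three lie in $\Sigma$. Hence $g=0$.

It follows that $p^i_j$ does not depend on $i$, so the four hyperedges form a tetrahedron. The planar graph given by Lemma~\ref{lem:translate} has $O(\ell^6)=\nu^{3+o(1)}$ vertices, which proves part (ii). \qed

\section{Discussion and Open Problems}\label{sec:discussion}

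The main remaining question is the true exponent. Our algorithm keeps a table for every pair of regions, so it cannot run in subquadratic time even if the staircases are made shorter. A subquadratic algorithm would have to treat many diagonals at once. In the other direction, the optimal quadruples in our construction have three free parameters, each of range $O(\sqrt n)$. Raising the bound $n^{3/2}$ in the same way would seem to need a larger family.

Both results use the absence of weights in an essential way. In the lower bound this is a strength, but in the algorithm it is what keeps the staircases short. Is there a truly subcubic algorithm for planar graphs with arbitrary edge lengths?

Finally, the algorithm uses planarity only to build the regions and, through Theorem~\ref{thm:vor}, to move an index. It would be interesting to obtain a similar bound for every class of graphs that excludes a fixed minor.

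\begin{thebibliography}{99}\small

\bibitem{ACK} A. Abboud, V. Cohen-Addad, P. N. Klein. New hardness results for planar graph problems in P and an algorithm for sparsest cut. STOC 2020. arXiv:2007.02377.

\bibitem{AD} A. Abboud, S. Dahlgaard. Popular conjectures as a barrier for dynamic planar graph algorithms. FOCS 2016. arXiv:1605.03797.

\bibitem{ALW} A. Abboud, K. Lewi, R. Williams. Losing weight by gaining edges. ESA 2014.

\bibitem{ALPPW} J. Alman, B. Li, N. Pant, K. Pratt, R. Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.

\bibitem{AV} J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{Behrend} F. A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA} 32:331--332, 1946.

\bibitem{BGMPW} I. Boneh, S. Golan, S. Mozes, D. Prigan, O. Weimann. Faster construction of a planar distance oracle with $\tilde O(1)$ query time. arXiv:2503.18425, 2025.

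\bibitem{BCH} M. Borassi, P. Crescenzi, M. Habib. Into the square: on the complexity of some quadratic-time solvable problems. \emph{Electron. Notes Theor. Comput. Sci.} 322:51--67, 2016.

\bibitem{Cabello} S. Cabello. Subquadratic algorithms for the diameter and the sum of pairwise distances in planar graphs. \emph{ACM Trans. Algorithms} 15(2):21, 2019.

\bibitem{CCDDMV} J. Chalopin, V. Chepoi, F. F. Dragan, G. Ducoffe, A. Mohammed, Y. Vax\`es. Fast approximation and exact computation of negative curvature parameters of graphs. arXiv:1803.06324, 2018.

\bibitem{CIMY} T. M. Chan, R. Itakura, Z. Ma, Y. Yu. The 3-uniform hyperclique hypothesis is false. arXiv:2611.06813, 2026.

\bibitem{CCDL} N. Cohen, D. Coudert, G. Ducoffe, A. Lancin. Applying clique-decomposition for computing Gromov hyperbolicity. \emph{Theor. Comput. Sci.} 690:114--139, 2017.

\bibitem{CNV} D. Coudert, A. Nusser, L. Viennot. Enumeration of far-apart pairs by decreasing distance for faster hyperbolicity computation. arXiv:2104.12523, 2021.

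\bibitem{CLW} P. Cui, Y. Liu, D. P. Woodruff. Combinatorial Boolean matrix multiplication in $n^3/2^{\Omega(\sqrt{\log n})}$ time. arXiv:2611.06717, 2026.

\bibitem{Fischer} N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.

\bibitem{FKMNNT} T. Fluschnik, C. Komusiewicz, G. B. Mertzios, A. Nichterlein, R. Niedermeier, N. Talmon. When can graph hyperbolicity be computed in linear time? \emph{Algorithmica} 81(5):2016--2045, 2019.

\bibitem{FIV} H. Fournier, A. Ismail, A. Vigneron. Computing the Gromov hyperbolicity of a discrete metric space. \emph{Inf. Process. Lett.} 115(6--8):576--579, 2015.

\bibitem{GKMSW} P. Gawrychowski, H. Kaplan, S. Mozes, M. Sharir, O. Weimann. Voronoi diagrams on planar graphs, and computing the diameter in deterministic $\tilde O(n^{5/3})$ time. \emph{SIAM J. Comput.} 50(2), 2021. arXiv:1704.02793.

\bibitem{GMWW} P. Gawrychowski, S. Mozes, O. Weimann, C. Wulff-Nilsen. Better tradeoffs for exact distance oracles in planar graphs. SODA 2018. arXiv:1708.01386.

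\bibitem{Gromov} M. Gromov. Hyperbolic groups. In \emph{Essays in Group Theory}, pages 75--263. Springer, 1987.

\bibitem{KMLWW} S. Kisfaludi-Bak, J. Masa\v r\'ikov\'a, E. J. van Leeuwen, B. Walczak, K. W\k{e}grzycki. Separator theorem and algorithms for planar hyperbolic graphs. arXiv:2310.11283, 2023.

\bibitem{KPR} P. N. Klein, S. A. Plotkin, S. Rao. Excluded minors, network decomposition, and multicommodity flow. STOC 1993.

\bibitem{LT} R. J. Lipton, R. E. Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36:177--189, 1979.

\bibitem{MM} J. P. MacManus, B. Miraftab. Separation profiles of hyperbolic planar and apex-minor-free graphs. arXiv:2607.07809, 2026.

\bibitem{Omega} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, October 2026.

\bibitem{ETH} OpenAI. The exponential time hypothesis is false. Preprint, github.com/openai/math, October 2026.

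\bibitem{Rect} Rectangular $k$-wise matrix multiplication, triangle listing, and unified fine-grained refutations. arXiv:2612.27091, 2026.

\bibitem{Solymosi} J. Solymosi. A note on a question of Erd\H{o}s and Graham. \emph{Combin. Probab. Comput.} 13(2):263--267, 2004.

\bibitem{VW} V. Vassilevska Williams, R. Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{J. ACM} 65(5):27, 2018.

\end{thebibliography}

\end{document}
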